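\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=27mm]{geometry}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\AII}{\mathsf{AII}}
\newcommand{\CII}{\mathsf{CII}}
\newcommand{\DIII}{\mathsf{DIII}}
\newcommand{\tp}{{}^t\!}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
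\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Density of regular orbital integrals]{Density of regular orbital integrals on $p$-adic symmetric spaces: Types CII and DIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a reductive $p$-adic group, the regular semisimple orbital integrals are weakly dense in the invariant distributions.
For symmetric spaces there is no such general theorem.
We prove the density for $\Sp_{2n+2r}/(\Sp_{2n}\times\Sp_{2r})$ and $\SO_{n,n}/\GL_n$, and for their tangent spaces, in all ranks and all residue characteristics.
The usual homogeneity estimate for nilpotent orbits is false for these families.
We replace it by an induction which passes back and forth between the two families.
As a consequence, the Shalika germs of their tangent spaces are linearly independent.
\end{abstract}

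\maketitle
\tableofcontents

\section{Introduction}
In the 1970s, Harish-Chandra showed that invariant distributions on a $p$-adic group are governed by its generic conjugacy classes.
Let $F$ be a finite extension of $\mathbb{Q}_p$.
We identify algebraic groups with their groups of $F$-points, and write $\Sc(Y)$ for the space of locally constant, compactly supported functions on $Y$.

\begin{thm}[Harish-Chandra \cite{HC}]
Let $Y$ be a connected reductive group over $F$, or its Lie algebra.
If all regular semisimple orbital integrals of $f\in\Sc(Y)$ vanish, then $T(f)=0$ for every conjugation invariant distribution $T$ on $Y$.
\end{thm}

In 1996, with the relative trace formula in view, Rader--Rallis \cite{RR} examined how much of this theory survives for symmetric spaces.
Let $H$ be the fixed group of an involution $\theta$ of a connected reductive group $G$.
It acts on $G/H$ and on the $(-1)$-eigenspace $\p$ of $\theta$ in $\mathrm{Lie}(G)$.
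Let $Y$ be one of these two spaces.
We call $y\in Y$ \emph{regular} if its orbit is closed and of maximal dimension, and we denote by $O_y$ the invariant integral over this orbit.
We say that $Y$ has the \emph{density property} if, for $f\in\Sc(Y)$,
\[
O_y(f)=0\ \text{ for all regular } y
\quad\Longrightarrow\quad
T(f)=0\ \text{ for all $H$-invariant distributions } T.
\]
Rader--Rallis found that density cannot be expected for all symmetric spaces, which leaves the following problem.

\begin{prob}\label{problem}
Which symmetric spaces have the density property?
\end{prob}

Following work of C.~Zhang \cite{Zh}, Xue \cite{X} proved density for $(\GL_{2n},\GL_n\times\GL_n)$.
This pair shares an important numerical feature with the group case: invariant measures on nilpotent orbits are homogeneous of degree less than $\frac12\dim\p$ (see \cite{JR,AG2}).
Hence a nonzero invariant distribution and its Fourier transform cannot both have nilpotent support.
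For the pairs treated below, this is no longer true.
Already for $(\Sp_4,\Sp_2\times\Sp_2)$, where $\p=\Mat_2(F)$, the invariant measure on the cone $\det x=0$ is its own Fourier transform.

Our aim is to solve Problem \ref{problem} for two such families.

\begin{thm}[Theorem \ref{density}]\label{main}
Let $n,r\ge1$, and let $(G,H)$ be
\[
(\Sp_{2n+2r},\ \Sp_{2n}\times\Sp_{2r})
\quad\text{or}\quad
(\SO_{n,n},\ \GL_n).
\]
Then $G/H$ and $\p$ have the density property.
\end{thm}

The proof also covers $(\GL_{2n},\Sp_{2n})$, which occurs in the semisimple descent.
The vanishing of singular orbital integrals for that pair is studied in the recent preprint \cite{SP}, and we claim no novelty there.
The remaining classical families are not considered in this paper.

\begin{cor}[Corollary \ref{germs}]
For these pairs, the Shalika germs on $\p$ are linearly independent, and the vanishing of all regular orbital integrals is preserved by the Fourier transform.
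\end{cor}

Let us explain the method.
By semisimple descent, a smallest counterexample gives a nonzero class in the coinvariants $\Sc(\p)_H$ which is concentrated on the nilpotent cone.
We call such classes \emph{isolated}, and we rule them out in Theorem \ref{isolated}.

The tangent space of the first family consists of rectangular matrices, and that of the second consists of pairs of alternating matrices.
Factoring a matrix through its image identifies the distributions on a rank stratum of either space with the distributions on an open subset of a smaller space (Proposition \ref{reduction}).
On nilpotent orbits, this is the removal of columns used by Kraft--Procesi \cite{KP} and Ohta \cite{O}.
The identification respects isolated classes.
So by induction only a short list of nilpotent orbits has to be examined.

There is one serious obstacle.
Some nilpotent orbital integrals do not extend to invariant distributions, and the strata which carry them must be discarded.
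This is done by the following support theorem.

\begin{prop}[Proposition \ref{support}]
Let $V$ be a vector space of dimension $m$, let $W\subset V$ be a subspace of even dimension and of codimension $k$, and let $Q\subset\GL(V)$ be the pointwise stabilizer of $W$.
Let $0\le l\le k$ with $l\equiv m\bmod 2$.
If a distribution on the alternating forms of corank at most $l$ transforms under $Q$ by $|\det|^{l-m}$, then it is supported on the forms of corank $l$.
\end{prop}

We prove this proposition in \S\ref{s.alt}, by counting lattices.
Isolated classes are studied in \S\ref{s.iso}, and the density theorem is deduced in \S\ref{s.den}.
Appendix \ref{s.app} fixes our conventions on distributions and lists the standard facts (S1)--(S4) that we use.

\section{Equivariant distributions on alternating forms}\label{s.alt}
Let $\oo$ be the ring of integers of $F$, $\varpi$ a uniformizer, and $q$ the order of the residue field.
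Throughout this section, $V$ is an $F$-vector space of dimension $m$.

\subsection{Measures on the rank strata}
Let $\cA_\kappa$ (resp.\ $\cA_{\le\kappa}$) be the set of forms $B\in\wedge^2V^*$ whose radical has dimension $\kappa$ (resp.\ at most $\kappa$).
The corank $\kappa$ has the parity of $m$.
For any integer $l$, let $\chi_l=|\det|^{l-m}$, a character of $\GL(V)$.

Fix a lattice in $V$ with stabilizer $K$, and a subspace $N$ of dimension $\kappa$.
By (S3),
\[
\mu_\kappa(f)=\int_K\int_{\wedge^2(V/N)^*}f(gB)\,|\Pf B|^{\kappa+1}\,dB\,dg
\]
has character $\chi_\kappa$.
It is a positive Radon measure on the whole space $\wedge^2V^*$, carried by $\cA_\kappa$.
We use the same symbol for the corresponding measure on $\wedge^2V$, whose character is $|\det|^{m-\kappa}$.

\begin{lem}\label{pfaff}
Let $m$ and $e$ be even with $2\le e\le m$.
The distribution $|\Pf B|^wdB$ has a simple pole at $w=1-e$, and its residue is a nonzero multiple of $\mu_e$.
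\end{lem}
\begin{proof}
This family is meromorphic, and it has a pole at $1-e$ by Igusa's formula \cite{I}
\[
\int_{\Alt_m(\oo)}|\Pf B|^wdB=\prod_{i=1}^{m/2}\frac{1-q^{1-2i}}{1-q^{1-2i-w}}.
\]
The polar coefficients are $\SL(V)$-invariant and supported on $\Pf B=0$.
Each $\cA_\kappa$ with $\kappa>0$ is a single $\SL(V)$-orbit, so they lie in the span of the $\mu_\kappa$.
On this span $\GL(V)$ acts semisimply, through distinct characters.
A multiple pole would give a nontrivial Jordan block.
Hence the pole is simple, and the residue has character $\chi_e$.
\end{proof}

\subsection{Support theorems}
Let $W\subset V$ be a subspace of even dimension and of codimension $k$.
We denote by $Q$ the group of $g\in\GL(V)$ which are the identity on $W$.

\begin{lem}\label{radical}
Let $l$ be an integer different from $\kappa$.
A distribution on $\cA_\kappa$ with character $\chi_l$ under $Q$ is supported on $\{B\mid \rad B\subset W\}$.
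\end{lem}
\begin{proof}
Write the distribution as $\Phi\mu_\kappa$.
The generalized function $\Phi$ has character $|\det|^{l-\kappa}$.
Pull it back to the manifold of pairs $(B,E)$, where $E\subset\rad B$ is a line not contained in $W$.
This manifold maps submersively onto the complement of the set in question.
Since $Q$ is transitive on the lines outside $W$, the pullback is determined by its restriction to the fiber over one line $E$.
Let $g\in Q$ act by $\varpi$ on $E$ and trivially on a complement containing $W$.
Then $g$ fixes every point of this fiber, while $|\det g|^{l-\kappa}\ne1$.
So the restriction is zero.
\end{proof}

The rest of this section is devoted to the next result.

\begin{prop}\label{support}
Let $0\le l\le k$ with $l\equiv m\bmod2$.
A distribution $T$ on $\cA_{\le l}$ with character $\chi_l$ under $Q$ is supported on $\cA_l$.
\end{prop}

We may assume that $l\ge2$ and that $T$ is real.
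By (S2), applied to $B\mapsto B|_W$, we may also assume that $T$ lives on a single fiber $B|_W=y$.
Until the end of the section, all forms $B$ belong to this fiber.
Write $W=W_0\oplus W_1$ with $W_0=\rad y$.
The dimension $\rho$ of $W_0$ is even.
Fix a self-dual lattice $L_1\subset W_1$.

\subsection{Counting lattices}
Let $L$ be any lattice in $W_0$.
In this subsection we consider only lattices $\Lambda\subset V$ with $\Lambda\cap W=L\oplus L_1$.
If $B$ is integral on $\Lambda$, let $\bar B$ be its reduction to $\Lambda/\varpi\Lambda$, and let $\bar W$ be the image of $L\oplus L_1$.
The \emph{type} of $B$ on $\Lambda$ is the pair
\[
(d,\kappa)=\bigl(\dim(\bar W\cap\rad\bar B),\ \dim\rad\bar B\bigr).
\]
The radical of $\bar B|_{\bar W}$ has dimension $\rho$.
So the functionals $\bar B(v,\cdot)$ with $v\in\bar W$ which vanish on $\bar W$ form a space of dimension $\rho-d$.
This space lies in the annihilator of $\bar W+\rad\bar B$, which has dimension $k+d-\kappa$.
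Hence every type satisfies
\begin{equation}\label{range}
0\le d\le\min(\rho,\kappa),\qquad \rho-d\le k+d-\kappa .
\end{equation}

Fix one lattice $\Lambda_0$, of volume $1$.
For $\kappa\le l$, the forms which are integral of type $(d,\kappa)$ on $\Lambda_0$ make up a compact open subset of our fiber of $\cA_{\le l}$.
Let $t(d,\kappa)$ be the value of $T$ on its characteristic function.
It is zero unless \eqref{range} holds and $\kappa\equiv m\bmod 2$.
Put
\[
\sigma(d,\kappa)=(q^{\rho-d+1}-1)\,t(d-1,\kappa)+(q^{k+d-\kappa}-q^{\rho-d})\,t(d,\kappa).
\]

\begin{lem}\label{recursion}
For all $d$ and all $\kappa\le l$, we have
\[
(q^\kappa-q^l)(1-q^{d-\kappa})\,t(d,\kappa)=q^{l-k}\sigma(d,\kappa-2).
\]
\end{lem}
\begin{proof}
For $\Lambda\subset\Lambda'$ of index $q$, let $f_{\Lambda,\Lambda'}$ be the characteristic function of the forms which are integral on $\Lambda'$ and of type $(d,\kappa)$ on $\Lambda$.
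The group $Q$ is transitive on such pairs of lattices.
Hence $T(f_{\Lambda,\Lambda'})=C\vol(\Lambda)^{l-m}$ for a constant $C$.
There are $(q^m-q^{m-k})/(q-1)$ pairs with $\Lambda=\Lambda_0$, and $(q^k-1)/(q-1)$ pairs with $\Lambda'=\Lambda_0$.
Therefore
\begin{equation}\label{transport}
T\Bigl(\sum_{\Lambda'}f_{\Lambda_0,\Lambda'}\Bigr)
=q^{l-k}\,T\Bigl(\sum_{\Lambda}f_{\Lambda,\Lambda_0}\Bigr).
\end{equation}

The lattices $\Lambda'\supset\Lambda_0$ on which $B$ remains integral correspond to the lines of $\rad\bar B$ outside $\bar W$.
So $q-1$ times the left side is $(q^\kappa-q^d)\,t(d,\kappa)$.

For the right side, let $B$ have type $(d',\kappa')$ on $\Lambda_0$.
A lattice $\Lambda\subset\Lambda_0$ is given by a nonzero functional $\lambda$ on $\Lambda_0/\varpi\Lambda_0$ which kills $\bar W$, up to a scalar.
The map $\Lambda/\varpi\Lambda\to\ker\lambda$ is onto, is injective on $\bar W$, and has a one-dimensional kernel lying in the radical.
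There are three possibilities.
\begin{itemize}
\item
The functional $\lambda$ is nonzero on $\rad\bar B$.
Then the radical of $\bar B|_{\ker\lambda}$ is $\rad\bar B\cap\ker\lambda$, and the type on $\Lambda$ is $(d',\kappa')$.
There are $q^k-q^{k+d'-\kappa'}$ such $\lambda$.
\item
We have $\lambda=\bar B(v,\cdot)$ with $v\in\bar W$.
Then that radical is $\rad\bar B\oplus\langle v\rangle$, and the type is $(d'+1,\kappa'+2)$.
There are $q^{\rho-d'}-1$ such $\lambda$.
\item
We have $\lambda=\bar B(v,\cdot)$ with $v\notin\bar W+\rad\bar B$.
Then the type is $(d',\kappa'+2)$.
There are $q^{k+d'-\kappa'}-q^{\rho-d'}$ such $\lambda$.
\end{itemize}
Thus \eqref{transport} becomes
\[
(q^\kappa-q^d)\,t(d,\kappa)=q^{l-k}\bigl((q^k-q^{k+d-\kappa})\,t(d,\kappa)+\sigma(d,\kappa-2)\bigr),
\]
which is the desired relation.
\end{proof}

\begin{lem}\label{signs}
We have $t(d,\kappa)=0$ whenever $\kappa<l$.
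\end{lem}
\begin{proof}
Let $v(\kappa)$ be the greatest length of a subsequence of $(t(d,\kappa))_d$ whose terms are nonzero and alternate in sign.
By \eqref{range}, every nonzero $t$ in the definition of $\sigma$ has a nonnegative coefficient.
So if $\sigma(d,\kappa)\neq0$, then $t(d-1,\kappa)$ or $t(d,\kappa)$ has the same sign.
It follows that alternating subsequences of $(\sigma(d,\kappa))_d$ have length at most $v(\kappa)$.

Let $\kappa<l$.
By Lemma \ref{recursion}, $t(d,\kappa)$ is a negative multiple of $\sigma(d,\kappa-2)$ for $d<\kappa$.
The only remaining term is $t(\kappa,\kappa)$, and it vanishes unless $0\le\kappa\le\rho$.
Thus $v(\kappa)\le v(\kappa-2)+1$ in this range, and $v(\kappa)\le v(\kappa-2)$ outside it.
We obtain
\begin{equation}\label{upper}
v(\kappa)\le\rho/2+1\qquad(\kappa<l).
\end{equation}

Suppose that the lemma is false, and take the largest $\kappa<l$ with $v(\kappa)>0$.
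Lemma \ref{recursion} for $\kappa+2$ gives $\sigma(d,\kappa)=0$ for all $d$.
Let $d_-$ and $d_+$ be the least and the greatest $d$ with $t(d,\kappa)\ne0$.
The equation for $d=d_++1$ forces $d_+=\rho$.
The equation for $d=d_-$ forces $2d_-=\rho+\kappa-k$, and this is at most $\rho-2$ because $l\le k$.
For $d_-<d\le\rho$, both coefficients in $\sigma(d,\kappa)$ are positive, so the terms from $d_-$ to $\rho$ alternate strictly.
Hence $v(\kappa)=\rho-d_-+1\ge\rho/2+2$, contrary to \eqref{upper}.
\end{proof}

\subsection{Proof of Proposition \ref{support}}
To pass from these test functions to all of them, we let $L$ vary.
Let $\Pi(d,r)$ be the degenerate principal series consisting of the locally constant functions $\Psi$ on linearly independent $d$-tuples $n\in W_0^d$ such that
\[
\Psi(ng)=|\det g|^{-r}\Psi(n),\qquad g\in\GL_d(F).
\]
For each lattice $L$, the $\GL(L)$-fixed vectors in $\Pi(d,r)$ form a line.
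The following argument is borrowed from the unramified theta correspondence (cf.\ \cite[Chapitre 5]{MVW}).

\begin{lem}\label{span}
If $r\ge d$, these lines span $\Pi(d,r)$.
\end{lem}
\begin{proof}
For $\phi\in\Sc(W_0^d)$, the integral $\int_{\GL_d(F)}\phi(ng)|\det g|^rdg$ converges.
Every element of $\Pi(d,r)$ is obtained in this way from a right $\GL_d(\oo)$-invariant $\phi$.
Choose lattices $L_-\subset L_+$ such that $\phi$ is supported on $L_+^d$ and invariant under translation by $L_-^d$.
Two $d$-tuples which generate the same submodule of $L_+/L_-$ differ by an element of $\GL_d(\oo)$.
So $\phi(n)$ depends only on the lattice $L_-+\sum_i\oo n_i$.
By M\"obius inversion on the finite set of lattices between $L_-$ and $L_+$, the function $\phi$ is a linear combination of characteristic functions of sets $L^d$.
Each of these gives a $\GL(L)$-fixed vector.
\end{proof}

Let $d$ be the least corank on the support of $T$, and suppose that $d<l$.
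By Lemma \ref{radical}, the restriction of $T$ to $\cA_{\le d}$ is a nonzero distribution on
\[
\mathcal{B}=\{B\in\cA_d\mid B|_W=y,\ \rad B\subset W_0\}.
\]
The map $B\mapsto\rad B$ fibers $\mathcal{B}$ over the Grassmannian of $d$-planes in $W_0$.
By Witt's theorem, the fiber over $N$ is one $Q$-orbit.
It is open in the affine space $\{B\in\wedge^2(V/N)^*\mid B|_W=y\}$, whose Haar measure has character $|\det|^{d+1-m}$ under $Q$.
Hence $|\Pf B|^{d+1-l}dB$ has character $\chi_l$.

We normalize this measure by means of a basis $n$ of $N$.
Complete $n$ to a basis of $W_0$ of volume one, and use fixed bases of $W_1$ and of a complement of $W$.
For $f\in\Sc(\mathcal{B})$, let $\Psi_f(n)$ be the integral of $f$ over the fiber.
A change of basis $g$ of $W_0/N$ multiplies $|\Pf B|$ by $|\det g|$ and $dB$ by $|\det g|^k$.
So
\[
\Psi_f\in\Pi(d,\,d+1+k-l).
\]
By (S2), $T(f)$ depends only on $\Psi_f$.

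For a lattice $L\subset W_0$, let $f$ be the characteristic function which defines $t(d,d)$.
It is supported in $\cA_{\le d}$ and is nonzero on $\mathcal{B}$.
Thus $\Psi_f$ is a nonzero $\GL(L)$-fixed vector, and $T(f)=0$ by Lemma \ref{signs}.
By Lemma \ref{span}, $T$ vanishes on $\Sc(\mathcal{B})$.
This contradiction proves Proposition \ref{support}.

\section{Isolated classes}\label{s.iso}
We now turn to the tangent spaces.
In order to close the induction, we have to allow a character in type DIII.

\subsection{Definition}
For even $a$, let $J\in\Alt_a(F)$ be the standard nondegenerate alternating matrix and $\Sp_a\subset\GL_a$ its isometry group.
Let $a,s\ge0$ be even, and let $m\ge0$.
We consider the following linear actions of a group $H$ on a space $\p$, each with a character $\chi$ of $H$ and an endomorphism $u$ attached to the points of $\p$.
Here $\dim V=m$.
\[
\begin{array}{c|c|c|c|c}
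 & \p & H & \chi & u\\ \hline
\AII(a) & \{y\in\Alt_a(F)\mid\tr(yJ)=0\} & \Sp_a & 1 & yJ\\
\CII(a,s) & \{x\in\Mat_{a,a+s}(F)\} & \Sp_a\times\Sp_{a+s} & 1 & xJ\,\tp xJ\\
\DIII(m,s) & \{(A,B)\in\wedge^2V\oplus\wedge^2V^*\} & \GL(V) & |\det|^{-s} & AB
\end{array}
\]
Their \emph{sizes} are $a$, $a+\frac12$ and $m$, respectively.
The spaces $\AII(0)$, $\AII(2)$, $\CII(0,s)$, $\DIII(0,s)$ and $\DIII(s+1,s)$ are called \emph{minimal}.

Let $c$ be the map on $\p$ given by the characteristic polynomial of $u$, and let $\cN=c^{-1}(c(0))$ be the nilpotent cone.
An \emph{equivariant} distribution is one with character $\chi$.
For a locally closed $H$-stable subset $Y$, we put
\[
M(Y)=\Sc(Y)/\langle hf-\chi(h)f\rangle .
\]

\begin{defi}
A class in $M(Y)$ is isolated if its restriction to $M(Y\cap c^{-1}(P))$ is zero for every polynomial $P\ne c(0)$.
\end{defi}
By (S2), it is the same to require that the class be killed by $\varphi\circ c$ for every locally constant function $\varphi$ vanishing at $c(0)$.

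We stratify $\p$ by ranks.
In types AII and CII, the stratum $Y_k$ consists of the matrices of rank $a-k$.
The \emph{admissible} open sets are the sets $U_k=\bigcup_{i\le k}Y_i$ and the empty set.

In type DIII, the stratum $Y_{k,l}$ consists of the pairs where $A$ has corank $k$ and $B$ has corank $l$.
Here $k,l\ge0$ and $k\equiv l\equiv m\bmod2$; empty strata are allowed.
We call $(k,l)$ \emph{resonant} if $k=l+s$.
If $k\ge s$, the \emph{mirror} of $(k,l)$ is $(l+s,k-s)$.
We order pairs componentwise, so that the supremum of a pair and its mirror is resonant.
An \emph{admissible} open set is the union of the strata indexed by a finite set $\Sigma$ with the following properties:
\begin{itemize}
\item every pair below a member of $\Sigma$ belongs to $\Sigma$;
\item if a pair and its mirror belong to $\Sigma$, so does their supremum.
\end{itemize}
For example, $U_{k,l}=\bigcup_{(k',l')\le(k,l)}Y_{k',l'}$ is admissible.
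In all types, $\p$ itself is admissible.

\subsection{The theorem on isolated classes}
\begin{thm}\label{isolated}
Let $U$ be an admissible open subset of one of the spaces $\p$ above.
\begin{enumerate}
\item If $U'\subset U$ is admissible, then $M(U')\to M(U)$ is injective.
\item If $\p$ is not minimal, then every isolated class in $M(U)$ is zero.
\end{enumerate}
\end{thm}
We compute the strata in \S\ref{ss.red} and run the induction in \S\ref{ss.ind}.
The strata which the induction does not reach are treated in \S\ref{ss.hom}--\S\ref{ss.mirror}.

\subsection{Reduction of strata}\label{ss.red}
In type DIII, fix $A$ of corank $k$ and put $W=\im A$.
The stabilizer of $A$ contains the group $Q$ of \S\ref{s.alt}.
Since $\mu_k$ has character $|\det|^{m-k}$ on $\wedge^2V$, an equivariant distribution on a union of strata $Y_{k,l}$ with this $k$ restricts by (S3) to a distribution in $B$ with character $\chi_{k-s}$ under $Q$.
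Hence Lemma \ref{radical} and Proposition \ref{support} give the following.

\begin{lem}\label{column}
\begin{enumerate}
\item If $(k,l)$ is not resonant, every equivariant distribution on $Y_{k,l}$ is supported on $\{\rad B\subset\im A\}$.
\item If $(k,l)$ is resonant, restriction gives $M\bigl(\bigcup_{l'\le l}Y_{k,l'}\bigr)\cong M(Y_{k,l})$.
\end{enumerate}
\end{lem}

\begin{prop}\label{reduction}
For a nonempty stratum $Y$, there is an isomorphism $M(Y)\cong M(U^\flat)$ which preserves isolated classes, where $U^\flat\subset\p^\flat$ is given by the following table.
\[
\begin{array}{c|c|l|c|c}
 & \p & Y & \p^\flat & U^\flat\\ \hline
(1) & \AII(a) & Y_k & \AII(a-k) & U_k\\
(2) & \CII(a,s) & Y_k & \DIII(a-k,s) & U_{k+s,k}\\
(3) & \DIII(m,s) & Y_{k,l},\ k=l+s & \CII(m-k,s) & U_l\\
(4) & \DIII(m,s) & Y_{k,l},\ k\ne l+s\text{ or }l=0 & \DIII(m-k-l,s) & U_{k,l}
\end{array}
\]
In (4), we mean that $M(Y)=0$ if $m<k+l$.
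\end{prop}
\begin{proof}
We describe the dual isomorphisms.
In each case, corresponding points have the same nonzero eigenvalues of $u$, with multiplicities.
This gives the statement on isolated classes.
The matrices $X$ and $Z$ below have independent columns.

(1) Ignore the trace condition at first.
Write $y=XJ\,\tp X$ with $X\in\Mat_{a,a-k}(F)$, which is unique up to $\Sp_{a-k}$.
The map $X\mapsto\tp XJX$ is a submersion onto the alternating matrices of corank at most $k$.
Its fibers are the $\Sp_a$-orbits, by Witt's theorem.
Apply (S4), and then pass to the fiber where the trace is zero.

(2) Write $x=X\,\tp Z$, where $X$ and $Z$ have $a-k$ columns.
The pair is unique up to $(X,Z)\mapsto(Xg^{-1},Z\,\tp g)$, and $dX\,dZ$ has character $|\det g|^s$.
The map
\[
(X,Z)\mapsto(A,B)=(\tp ZJZ,\ \tp XJX)
\]
is a submersion onto $U_{k+s,k}$ whose fibers are the $H$-orbits.
By (S4), invariant distributions on $Y$ correspond to generalized functions on $U_{k+s,k}$ with character $|\det g|^{-s}$.
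Finally, $dA\,dB$ is invariant.

(3) Put $a=m-k$ and $b=m-l=a+s$.
Write $A=XJ\,\tp X$ and $B=ZJ\,\tp Z$ with $X\in\Mat_{m,a}(F)$ and $Z\in\Mat_{m,b}(F)$.
The pair is unique up to $\Sp_a\times\Sp_b$, and $dX\,dZ$ has character $\chi$ under $(X,Z)\mapsto(gX,\tp g^{-1}Z)$.
The map $(X,Z)\mapsto\tp XZ$ is a submersion onto the matrices of rank at least $a+b-m=a-l$.
Its fibers are the $\GL(V)$-orbits.
Apply (S4) again.

(4) By Lemma \ref{column} (1), we may replace $Y$ by the subset where $\rad B\subset\im A$; this condition is automatic if $l=0$.
The subset fibers over the variety of flags
\[
V_1=\rad B\ \subset\ V_2=\im A .
\]
The fiber consists of the nondegenerate $A\in\wedge^2V_2$ and $B\in\wedge^2(V/V_1)^*$.
Put $V'=V_2/V_1$, $a=m-k$, $b=m-l$ and $e=k-l-s$.
Let $P$ be the stabilizer of the flag, and let $g_1,g',g_3$ be the components of $g\in P$ on $V_1,V',V/V_2$.
By (S3), we have to find the distributions on the fiber with character
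\[
\chi\delta_P=|\det g_1|^{b-s}\,|\det g'|^{b-a-s}\,|\det g_3|^{-a-s}.
\]
The measure
\begin{equation}\label{fibermeasure}
|\Pf A|^{1+e}\,|\Pf B|^{1-e}\,dA\,dB
\end{equation}
has character $\chi\delta_P\,|\det g'|^{-s}$.
So they are the products of \eqref{fibermeasure} with generalized functions of character $|\det g'|^s$.

Let $A'\in\wedge^2V'$ be the image of $A$, and let $B'=B|_{V'}$.
The map $(A,B)\mapsto(B',A')$ is a submersion onto the pairs of coranks at most $k$ and $l$, respectively.
By Witt's theorem, its fibers are the orbits of the kernel of $P\to\GL(V')$.
Now (S4) gives the result, with $\p^\flat$ built on the dual of $V'$.
\end{proof}

\begin{lem}\label{minimal}
If $\p$ is minimal, then $\dim M(U)\le1$ for admissible $U$, and Theorem \ref{isolated} (1) holds.
For $\DIII(s+1,s)$, every equivariant distribution on $U$ is a multiple of the restriction of $\delta_0(A)\,dB$.
\end{lem}
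\begin{proof}
The other minimal spaces are points.
Let $m\le s+1$ be odd.
A nonempty resonant stratum of $\DIII(m,s)$ exists only for $m=s+1$, and it is $Y_{s+1,1}$.
By Proposition \ref{reduction} (4) and induction on $m$, all other strata have $M(Y)=0$.
The stratum $Y_{s+1,1}$ is a single orbit, open in $\{A=0\}$.
The distribution $\delta_0(A)\,dB$ is defined on all of $\p$ and has character $|\det|^{1-m}=\chi$.
The lemma follows from (S1).
\end{proof}

\subsection{The induction}\label{ss.ind}
We prove Theorem \ref{isolated} by induction on the size.
By Lemma \ref{minimal}, we may assume that $\p$ is not minimal.

Let $P\ne c(0)$.
Splitting a point of $c^{-1}(P)$ into its nilpotent and invertible parts gives
\[
U\cap c^{-1}(P)\cong H\times_{H^0\times H^1}\bigl((U^0\cap\cN^0)\times Z\bigr).
\]
Here $(H^0,\p^0)$ is a smaller space of the same type, with the same $s$, and $U^0\subset\p^0$ is defined by the same corank conditions as $U$.
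The reductive group $H^1$ and the space $Z$ do not depend on $U$.
Hence
\[
M(U\cap c^{-1}(P))\cong M(U^0\cap\cN^0)\otimes M(Z).
\]
By assertion (1) for $\p^0$ and the exactness in (S2), we obtain:
\begin{equation}\label{stalk}
M(U'\cap c^{-1}(P))\to M(U\cap c^{-1}(P))\ \text{ is injective for }P\ne c(0).
\end{equation}
In particular, the kernel of $M(U')\to M(U)$ consists of isolated classes.
So it is enough to prove (2).

We use a second induction, on the number of indices defining $U$.
We choose a closed subset $Y\subset U$ with admissible complement as follows.
In types AII and CII, take the stratum of least rank.
In type DIII, if $\Sigma$ contains a pair with $k\ge s$, then it contains a largest resonant pair $(k_0,l_0)$.
There are three cases.
\begin{itemize}
\item[(a)]
Some pair in $\Sigma$ with $k\ge s$ is not below $(k_0,l_0)$.
Take a maximal such pair $(k,l)$, and put $Y=Y_{k,l}$.
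This pair is maximal in $\Sigma$ and is not resonant.
Its mirror is not in $\Sigma$, by the maximality of $(k_0,l_0)$.
\item[(b)]
There are pairs in $\Sigma$ with $k\ge s$, and all of them are below $(k_0,l_0)$.
Put $Y=\bigcup_{l\le l_0}Y_{k_0,l}$.
By Lemma \ref{column} (2), we have $M(Y)\cong M(Y_{k_0,l_0})$.
\item[(c)]
All pairs in $\Sigma$ have $k<s$.
Take the lexicographically largest pair $(k,l)$, and put $Y=Y_{k,l}$.
\end{itemize}
In each case the remaining indices satisfy the two conditions for admissibility.

\begin{prop}\label{step}
Every isolated class in $M(U)$ restricts to zero in $M(Y)$.
\end{prop}

Granting this, an isolated class comes from a class in $M(U\setminus Y)$ by (S1).
The latter class is isolated by \eqref{stalk}, hence zero by the second induction.
So Proposition \ref{step} completes the proof of Theorem \ref{isolated}.

We begin the proof of Proposition \ref{step}.
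If $Y=Y_0$ in type AII, or $Y=Y_{0,0}$ in type DIII, then $Y$ misses $\cN$ and there is nothing to prove.
Otherwise we apply Proposition \ref{reduction}.
In case (b), we use row (3) if $l_0>0$, and row (4) if $l_0=0$.
Then $\p^\flat$ is smaller than $\p$.
If $\p^\flat$ is not minimal, the induction hypothesis gives the result.

So we may assume that $\p^\flat$ is minimal and $M(Y)\ne0$.
Then $\dim M(Y)=1$, and it suffices to find \emph{one nonzero equivariant distribution on $Y$ which kills the isolated classes of $M(U)$}.
By Lemma \ref{minimal}, the cases which remain are the following.
\begin{itemize}
\item[(T1)] Type AII, and $Y$ consists of the matrices of rank $0$, or of rank $2$.
\item[(T2)] Type CII, and $Y$ consists of the matrices of rank $0$, or of rank $s+1$.
\item[(T3)] Type DIII, case (b) or (c), and $A=0$ on $Y$.
\item[(T4)] Type DIII, case (c), with $m=k+l$ and $l>0$.
\item[(T5)] Type DIII, case (a), with $m-k-l\in\{0,s+1\}$.
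\end{itemize}

\subsection{Homogeneity}\label{ss.hom}
Put $(Df)(y)=f(\varpi^{-1}y)$ for $f\in\Sc(\p)$.
We say that a distribution $T$ is \emph{quasi-homogeneous of degree} $d\in\mathbb{R}$ if $T\circ(D-q^{-d})^2=0$.
The next lemma is the counterpart for coinvariants of a familiar argument for distributions (cf.\ \cite{JR,AG1}).

\begin{lem}\label{weil}
Let $T$ be an equivariant distribution on $\p$ which is quasi-homogeneous of degree $d\ne\frac12\dim\p$.
Then $T$ kills the isolated classes of $M(\p)$, and hence those of $M(U)$.
\end{lem}
\begin{proof}
The form $\tr u^2$ in type AII, and $\tr u$ in the other types, is a nondegenerate $H$-invariant quadratic form on $\p$ which vanishes on $\cN$.
The associated Weil representation of the double cover of $\SL_2(F)$ on $\Sc(\p)$ commutes with $H$.
It therefore makes $M(\p)$ a smooth representation.
The upper unipotent subgroup acts by multiplication by locally constant functions of $c$ which equal $1$ at $c(0)$.
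So it fixes an isolated class $f$.
An open subgroup of $\SL_2(F)$ containing the upper unipotent subgroup is the whole group.
Hence $f$ is fixed by a lift of every diagonal element.
This gives $Df=\gamma q^{-\dim\p/2}f$ in $M(\p)$ with $|\gamma|=1$, and so $T(f)=0$.
\end{proof}

The case $Y=\{0\}$ is settled by $T=\delta_0$.
We treat the rest of (T1)--(T3).

\emph{Case (T1).}
A point of $Y$ lies in $\wedge^2L$ for an isotropic plane $L$.
The measure $|t|^{a-2}dt$ on this line transforms by the modulus character of the stabilizer of $L$.
Integrating over the isotropic Grassmannian as in (S3), we get an invariant Radon measure on $\p$ of degree $a-1$, carried by $Y$.
The equation $2(a-1)=\dim\p=a(a-1)/2-1$ has no integral solution.
So Lemma \ref{weil} applies.

\emph{Case (T2).}
Let $L\subset F^{a+s}$ be isotropic of dimension $s+1$.
The modulus character of its stabilizer is $|\det_L|^a$.
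So the Haar measures on the spaces $F^a\otimes L$ give an invariant Radon measure of degree $a(s+1)$, carried by $Y$.
Lemma \ref{weil} applies unless $a=s+2$.

If $a=s+2$, then $U=U_1$, and $x\mapsto xJ\,\tp x$ is a submersion $U\to\Alt_a(F)$.
Integration along the fibers sends an isolated class to an isolated class of
\[
\Sc(\Alt_a(F))_{\Sp_a}=\Sc(F)\otimes M(\AII(a)),
\]
where $F$ is the trace coordinate.
The image is a locally constant vector-valued function on $F$ supported at $0$, so it is zero.
Thus the pullback of $\delta_0$ kills isolated classes.
It is a nonzero distribution on $Y$, because the maximal isotropic subspaces of $F^{a+s}$ have dimension $a-1$.

\emph{Case (T3).}
Take $\delta_0(A)\otimes\mu_{m-s}$ if $m\ge s$, and $\delta_0(A)\,|\Pf B|^{s+1-m}dB$ if $m<s$.
This is an equivariant Radon measure on $\p$, and its restriction to $U$ is nonzero and supported on $Y$.
Its degree is $ms/2$.
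This differs from $m(m-1)/2$, since $\p$ is not minimal.

\subsection{Degenerate principal series}\label{ss.dps}
In case (T4) the degree can be exactly $\frac12\dim\p$, so we argue differently.
Here $k$ and $l$ are even and $k<s$.
The set $C=\bigcup_{l'\le l}Y_{k,l'}$ is closed in $U$.
For $\mathrm{Re}\,w>0$, consider the measure
\[
T_w=|\det(AB|_{\im A})|^{w/2}\,|\Pf B|^{s+1-k}\,d\mu_k(A)\,dB
\]
on $C$.
It is equivariant and gives no mass to $\cN$.
By dominated convergence, it kills isolated classes.

Fix $A$ and put $W=\im A$, so that $\dim W=l$.
The restriction of $T_w$ to the fiber over $A$ is the distribution
\[
\Theta_w=|\Pf(B|_W)|^w\,|\Pf B|^{s+1-k}\,dB
\]
on $\cA_{\le l}$.
By the rationality of local zeta functions \cite{I}, it continues meromorphically, with poles of bounded order.
Let $\Theta\ne0$ be its leading Laurent coefficient at $w=-l-s$.
The corresponding coefficient of $T_w$ is a nonzero equivariant distribution on $C$ which kills isolated classes.
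It remains to show that $\Theta$ is supported on $\cA_l$.

Let $P\subset\GL(V^*)$ be the stabilizer of $W^\perp$, with Levi factor $\GL_k\times\GL_l$.
Under $P$, the distribution $\Theta_w$ has character $|\det_k|^{l+s}|\det_l|^{l+s+w}$.
So $f\mapsto(g\mapsto\Theta(gf))$ is an intertwining map from $\Sc(\cA_{\le l})$ to the normalized induced representation
\[
|{\det}_k|^{s+l/2}\times|{\det}_l|^{k/2}.
\]
If $k>0$, the least exponent of the first segment exceeds the greatest exponent of the second by $s-k+1>1$.
The segments are therefore not linked.
By Zelevinsky \cite[Theorem 4.2]{Ze}, this representation is irreducible, and so it is isomorphic to $|{\det}_l|^{k/2}\times|{\det}_k|^{s+l/2}$.
For $k=0$ this is trivial.

Evaluation at the identity in the second model gives a distribution $\Theta'$ on $\cA_{\le l}$.
It has character $|\det_l|^{k}|\det_k|^{s}$ under the stabilizer of an $l$-dimensional subspace $W'^\perp\subset V^*$.
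Since $k=m-l$, it has character $\chi_l$ under the pointwise stabilizer of $W'$ in $\GL(V)$.
The subspace $W'$ has even dimension and codimension $l$.
By Proposition \ref{support}, $\Theta'$ kills the subrepresentation $\Sc(\cA_{\le l-2})$.
Hence the intertwining map kills it, and so does $\Theta$.
This settles (T4).

\subsection{A stratum and its mirror}\label{ss.mirror}
In case (T5), the equivariant measure on $Y$ diverges logarithmically at the boundary.
We regularize it, and cancel the resulting failure of equivariance against that of the mirror stratum.

Put $j=m-k-l\in\{0,s+1\}$.
Denote the pair $(k,l)$ and its mirror by $(k_1,l_1)$ and $(k_2,l_2)$, ordered so that
\[
e=k_1-l_1-s=-(k_2-l_2-s)>0 .
\]
Note that $e$ is even.
For $i=1,2$, let $\cE_i$ be the space of quadruples $(V_1,V_2,A,B)$ with
\[
V_1\subset V_2\subset V,\quad \dim V_1=l_i,\quad \dim V/V_2=k_i,\quad
A\in\wedge^2V_2,\quad B\in\wedge^2(V/V_1)^*,\quad B|_{V_2}=0 .
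\]
It is a vector bundle over a flag variety, and its map to $\p$ is proper.
The lattice in $V$ fixed by $K$ gives norms $\|\cdot\|$ on all determinant lines.
It also gives a $K$-invariant measure $d\xi$ on $\cE_i$ which is a Haar measure on each fiber.
Set
\[
\lambda_1=\|\Pf A\|^{1+e}\|\Pf B\|^{1-e}d\xi,\qquad
\lambda_2=\|\Pf A\|^{1-e}\|\Pf B\|^{1+e}d\xi .
\]
By \eqref{fibermeasure} and Lemma \ref{minimal}, the measure $\lambda_i$ on the locus where both Pfaffians are nonzero is a nonzero equivariant distribution on $Y_{k_i,l_i}$.

With $a=m-k$ and $b=m-l$, the degree $d$ of the measure on $Y$ is given by $2d=a(b-s)+b(a+s)-j(j-1)$.
In terms of $\phi(x)=x(x+s-1)$, this reads
\[
2d-\dim\p=s+2j-\phi(k-s)-\phi(l).
\]
The expression is unchanged on passing to the mirror.
The numbers $k-s$ and $l$ are distinct and nonnegative.
If $j=0$, they are even, and the expression is at most $s-\phi(2)=-s-2$.
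If $j=s+1$, they are odd, and it is at most $3s+2-\phi(1)-\phi(3)=-s-4$.
Thus $d<\frac12\dim\p$.
In view of Lemma \ref{weil}, the next lemma settles (T5).

\begin{lem}
There is an equivariant distribution on $\p$, quasi-homogeneous of degree $d$, whose restriction to $U$ is nonzero and supported on $Y$.
\end{lem}
\begin{proof}
For $\mathrm{Re}\,w$ large, let $\Theta_1(w)$ and $\Theta_2(w)$ be the images in $\p$ of $\|\Pf B\|^w\lambda_1$ and $\|\Pf A\|^w\lambda_2$.
We first show that both continue meromorphically, with a simple pole at $w=0$.

For $\Theta_2$, apply Lemma \ref{pfaff} to $A\in\wedge^2V_2$; note that $e\le l_2\le\dim V_2$.
For $\Theta_1$, let $\beta\colon V/V_2\to(V_2/V_1)^*$ be the map induced by $B$.
When $\beta$ is onto, let $B_0$ be the form induced by $B$ on $\ker\beta$, a space of even dimension $k_1-j\ge e$.
Then
\[
\|\Pf B\|=\|{\wedge^j}\beta\|\cdot\|\Pf B_0\| .
\]
The function $\|{\wedge^j}\beta\|^z$ is locally integrable for $\mathrm{Re}\,z>j-k_1-1$, and hence near $z=1-e$.
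So Lemma \ref{pfaff}, applied to $B_0$, gives the claim.

In both cases, the residue is equivariant, and it is a nonzero multiple of a positive Radon measure.
Write $I=\im A$ and $R=\rad B$.
For either measure, almost every point satisfies the following conditions:
\[
(A,B)\in Y_{k_1,l_2},\qquad B|_I=0,\qquad \dim I/(I\cap R)=j,
\]
and the image of $A$ in $\wedge^2(I/(I\cap R))$ has maximal rank.
By the correspondences of orbits in the proof of Proposition \ref{reduction} (3) and (2), these conditions define a single orbit $\mathcal{O}$.
Hence the residues are $c_1\nu$ and $c_2\nu$, where $c_1c_2\ne0$ and $\nu$ is an equivariant Radon measure on $\p$ carried by $\mathcal{O}$.
Moreover, almost everywhere for these measures, we have
\[
V_1=I\cap R\ \text{ on }\cE_1,\qquad V_2=I+R\ \text{ on }\cE_2 .
\]

Let $\Theta_i$ be the constant term of $\Theta_i(w)$ at $w=0$.
For $g\in\GL(V)$, let $\gamma_1(g,\cdot)$ and $\gamma_2(g,\cdot)$ be the factors by which $g$ multiplies the norms on $\det(V/V_1)^*$ and $\det V_2$, respectively.
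They are locally constant functions on the flag varieties.
Since $\lambda_i$ is equivariant, we have $\chi(g)^{-1}\Theta_i(w)(gf)=\Theta_i(w)(\gamma_i^wf)$, where the right side is computed on $\cE_i$.
Comparing constant terms gives
\begin{equation}\label{anomaly}
\chi(g)^{-1}\Theta_i(gf)-\Theta_i(f)=c_i\int_{\mathcal{O}}f(z)\log\gamma_i(g,z)\,d\nu(z).
\end{equation}

On $\mathcal{O}$, the isomorphism $R/(I\cap R)\cong(I+R)/I$ gives
\[
\det(V/(I\cap R))^*\otimes\det(I+R)\ \cong\ \det(V/R)^*\otimes\det I .
\]
The right side has the nowhere vanishing equivariant section $\Pf B\otimes\Pf A$.
Let $h$ be the logarithm of its norm, measured on the left side.
Then
\begin{equation}\label{coboundary}
h(gz)-h(z)=\log\gamma_1(g,z)+\log\gamma_2(g,z).
\end{equation}
The function $h$ is locally $\nu$-integrable on $\p$.
Indeed, compute $\nu$ from $\Theta_2$ and the definition of $\mu_e$.
It is then the image, under a proper map, of a measure with continuous density on a vector bundle over the variety of triples $(V_1,I,V_2)$.
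On this bundle, $e^h$ is locally a quotient of maxima of absolute values of nonzero analytic functions, and the logarithm of such a function is locally integrable.

By \eqref{anomaly} and \eqref{coboundary}, the distribution
\[
T=c_1^{-1}\Theta_1+c_2^{-1}\Theta_2-h\nu
\]
is equivariant.
A dilation multiplies the norms of the Pfaffians by constants and adds a constant to $h$.
So $T\circ(D-q^{-d})$ is a multiple of $\nu$, and $\nu\circ(D-q^{-d})=0$.
Thus $T$ is quasi-homogeneous of degree $d$.

Finally, the image of $\cE_i$ lies in the union of the strata with indices above or equal to $(k_i,l_i)$.
For the mirror of $(k,l)$, this union misses $U$.
Hence the corresponding $\Theta_i$ vanishes on $U$, and so does $h\nu$.
For $(k,l)$ itself, the union meets $U$ only in $Y$, where both Pfaffians are nonzero.
So $T|_U$ is a nonzero multiple of the measure $\lambda_i$ on $Y$.
\end{proof}

This finishes the proof of Proposition \ref{step}, and with it that of Theorem \ref{isolated}.

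\section{Density of regular orbital integrals}\label{s.den}
Let $(G,H)$ be one of the pairs
\[
(\GL_{2n},\Sp_{2n}),\qquad(\Sp_{2n+2r},\Sp_{2n}\times\Sp_{2r})\ \ (n\le r),\qquad(\SO_{n,n},\GL_n).
\]
Their tangent spaces are $F\oplus\AII(2n)$, $\CII(2n,2r-2n)$ and $\DIII(n,0)$, respectively.
We embed $G/H$ in $G$ by $g\mapsto g\theta(g)^{-1}$.
In this section, eigenvalues are taken in the standard representation of $G$.
For a semisimple element $x$ of $G/H$ or $\p$, we write $H_x$ and $\p_x$ for its centralizers in $H$ and $\p$.

\subsection{Semisimple descent}
We need the following explicit form of Harish-Chandra descent (cf.\ \cite[Theorem 2.3.17]{AG1}).

\begin{lem}\label{descent}
Let $Y$ be $G/H$, its tangent space, or $\AII(2n)$.
Let $P$ be the characteristic polynomial of a point of $Y$.
There is an open and closed neighborhood $\Omega$ of $P$ whose inverse image in $Y$ is a disjoint union of open sets $H\times_{H_x}Z_x$.
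Here $x$ is semisimple with characteristic polynomial $P$, and $Z_x$ is an open and closed $H_x$-stable neighborhood of $0$ in $\p_x$.
Regular orbits correspond to regular orbits.
\end{lem}
\begin{proof}
Take $\varepsilon>0$ small.
Call $\lambda'$ close to $\lambda$ if $|\lambda'-\lambda|<\varepsilon$ in the linear cases, and if $|\lambda'/\lambda-1|<\varepsilon$ in the case of $G/H$.
Let $\Omega$ consist of the polynomials whose roots can be matched with close roots of $P$.
For $y$ above $\Omega$, let $x(y)$ act on each generalized eigenspace of $y$ by the close root of $P$.
This operation commutes with the Galois action, with conjugation by $H$, and with the involutions defining $Y$.

Let $Z_x$ be the set of $z\in\p_x$ whose eigenvalues have absolute value less than $\varepsilon$.
The fiber of $y\mapsto x(y)$ over $x$ is $x+Z_x$ or $x\exp Z_x$.
In the second case, the identity $x\exp z=\exp(z/2)\,x\,\theta(\exp(z/2))^{-1}$ shows that this whole set lies in $G/H$.
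If $y$ belongs to this fiber, then $\mathrm{ad}(y)$, respectively $\mathrm{Ad}(y)-1$, is invertible modulo the centralizer of $x$.
So $H\times Z_x\to Y$ is a submersion, and the decomposition follows.
Corresponding points have the same stabilizer, and one is semisimple if and only if the other is.
This gives the last assertion.
\end{proof}

\begin{lem}\label{descendant}
The representation $(H_x,\p_x)$ is a product of a trivial representation and of spaces $\AII(a)$, $\CII(a,s)$ and $\DIII(m,0)$ over finite extensions of $F$.
If $x$ is a nonzero element of $\p$, the trivial factor is nonzero.
\end{lem}
\begin{proof}
For the first pair, $x$ is a semisimple self-adjoint operator on a symplectic space.
Write $F[x]=\prod_iE_i$ as a product of fields.
The space is an orthogonal sum of symplectic spaces over the $E_i$, of dimensions $a_i$.
Then $H_x=\prod_i\Sp_{a_i}(E_i)$, and $\p_x$ is the product of the spaces $E_i\oplus\AII(a_i)$ over $E_i$.
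A trace condition affects only the trivial factor.

For the other pairs, $\theta$ is conjugation by an involution $\epsilon$ of the standard representation.
Put $(z,z')=(x,x^2)$ if $x\in\p$, and $(z,z')=(x-x^{-1},x+x^{-1})$ if $x\in G/H$.
The kernel of $z$ is $\ker x$ or $\ker(x-1)\oplus\ker(x+1)$.
Each of these summands is nondegenerate and $\epsilon$-stable, and it contributes a space of the same type as $\p$.

On the orthogonal complement, $z$ interchanges the two eigenspaces of $\epsilon$.
The $(+1)$-eigenspace carries a symplectic form, namely $\langle v,v'\rangle$ if $G$ is symplectic and $\langle v,zv'\rangle$ if $G$ is orthogonal.
The operator $z'$ is semisimple and self-adjoint for this form.
Restrict $h\in H_x$, and $z^{-1}y$ for $y\in\p_x$, to this eigenspace.
This identifies the remaining factor with the one attached to $z'$ in the first paragraph.

The last assertion holds because $H_x$ fixes $x\in\p_x$, whereas the three listed spaces have no nonzero fixed vectors.
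\end{proof}

\subsection{Proof of the main theorem}
\begin{thm}\label{density}
For each of the three pairs above, $G/H$ and its tangent space have the density property.
\end{thm}
\begin{proof}
The density property says that the regular orbital integrals separate the points of the space of coinvariants.
It holds for a trivial representation.
It passes to products, because the coinvariants of a product form the tensor product of the coinvariants.

We first prove it for $\p=\AII(a)$, $\CII(a,s)$ and $\DIII(m,0)$, over all finite extensions of $\mathbb{Q}_p$, by induction on $\dim_{\mathbb{Q}_p}\p$.
The minimal spaces among these are points, so assume that $\p$ is not minimal.
Suppose that all regular orbital integrals of $f\in\Sc(\p)$ vanish.

Let $P$ be the characteristic polynomial of a non-nilpotent element, and take $\Omega$ as in Lemma \ref{descent}.
Restrict $f$ to one of the open and closed sets $H\times_{H_x}Z_x$.
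By (S3), its class corresponds to the class of a function $f_x\in\Sc(Z_x)$, and the regular orbital integrals of $f_x$ vanish.
Since $x\ne0$, Lemma \ref{descendant} and the induction hypothesis show that $f_x$ is zero in $\Sc(\p_x)_{H_x}$.
As $Z_x$ is open and closed, it is also zero in $\Sc(Z_x)_{H_x}$.
Hence the class of $f$ is isolated, and it is zero by Theorem \ref{isolated} (2).

This proves the theorem for the tangent spaces, and shows that all the spaces $\p_x$ have the density property.
For $G/H$, the same descent now applies at every polynomial $P$.
The result follows from (S2).
\end{proof}

\subsection{Shalika germs}
Let $\p$ be one of the three tangent spaces.
It has finitely many nilpotent orbits, so the invariant distributions supported on $\cN$ have a finite basis $T_1,\dots,T_N$.
Choose $f_i\in\Sc(\p)$ with $T_j(f_i)=\delta_{ij}$, and put $\Gamma_i(y)=O_y(f_i)$.
By (S2), every $f\in\Sc(\p)$ has the germ expansion
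\[
O_y(f)=\sum_{i=1}^N T_i(f)\,\Gamma_i(y)
\]
for regular $y$ with $c(y)$ sufficiently close to $c(0)$.

\begin{cor}\label{germs}
\begin{enumerate}
\item For every neighborhood $\Omega$ of $c(0)$, the functions $\Gamma_1,\dots,\Gamma_N$ are linearly independent on the regular part of $c^{-1}(\Omega)$.
\item If all regular orbital integrals of $f\in\Sc(\p)$ vanish, then the same holds for the Fourier transform $\hat f$.
\end{enumerate}
\end{cor}
\begin{proof}
We may take $\Omega$ open and closed.
If $\sum_ia_i\Gamma_i=0$ on the regular part of $c^{-1}(\Omega)$, then $(\mathbf{1}_\Omega\circ c)\sum_ia_if_i$ has vanishing regular orbital integrals.
Applying $T_j$ and Theorem \ref{density}, we get $a_j=0$.
For (2), apply Theorem \ref{density} to the invariant distributions $f\mapsto O_y(\hat f)$.
\end{proof}

\appendix
\section{Generalities on equivariant distributions}\label{s.app}
Let a $p$-adic group $H$ act on a locally compact, totally disconnected space $Y$, and put $(hf)(y)=f(h^{-1}y)$.
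A distribution $T$ \emph{has character} $\chi$ if $T(hf)=\chi(h)T(f)$.
For instance, a Haar measure on a vector space has character $|\det|$.
These distributions form the dual of $M(Y)=\Sc(Y)/\langle hf-\chi(h)f\rangle$.
On an analytic manifold, a \emph{generalized function} is a functional on the smooth compactly supported measures.
Its product with a smooth measure is a distribution, and we define its character so that characters multiply.
The following facts are standard; see \cite{BZ,B} and \cite[\S2]{AG1}.

\begin{itemize}
\item[(S1)]
If $Z\subset Y$ is closed and $H$-stable, the sequence $M(Y\setminus Z)\to M(Y)\to M(Z)\to0$ is exact.
If $Y$ is a single orbit, then $\dim M(Y)\le1$.

\item[(S2)] (Localization.)
Let $\pi\colon Y\to Z$ be a continuous $H$-invariant map.
Then $M(Y)$ is the space of compactly supported sections of a sheaf on $Z$ with stalks $M(\pi^{-1}(z))$.
In particular, a class is zero if its restrictions to all fibers are zero, and passing to a stalk is exact.

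\item[(S3)] (Frobenius descent.)
Let $H$ be unimodular and $Y=H\times_PZ$.
Distributions on $Y$ with character $\chi$ correspond to distributions on $Z$ with character $\chi\delta_P$, where $\delta_P$ is the modulus character.
If $H=KP$ with $K$ compact and open, the correspondence is given by averaging over $K$.
For generalized functions, restriction to $Z$ is a bijection which preserves the character.

\item[(S4)]
Let $\pi\colon Y\to Z$ be a surjective submersion of analytic manifolds whose fibers are the orbits of a group $L$.
Then pullback identifies the generalized functions on $Z$ with the $L$-invariant generalized functions on $Y$.
This follows from (S1) and (S2) by integration along the fibers.
\end{itemize}

\end{document}
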